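# Proof of Proximity-Induced Localization and Re-entrant Delocalization in a Detuned Quasiperiodic Ladder, with Asymptotically Exact Phase Boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work and quantum simulation indicate that a staggered detuning $\Delta$ on one leg of an Aubry–André ladder can localize both legs and then release the undetuned one. We prove this sequence on the infinite ladder, for every potential strength $0<\lambda<2$ and every rung coupling $K$ above an explicit value. The spectrum is first purely absolutely continuous with ballistic transport, then dynamically localized, and finally absolutely continuous again in the bands that live mainly on the undetuned leg. The effect is not restricted to intermediate coupling, and the localized window widens as $K^2$. For weak potentials we obtain asymptotically exact phase boundaries in closed form. They show that the undetuned leg localizes first because two virtual hopping paths interfere destructively. At large $K$, the weakest potential that can localize the whole ladder is $\lambda=1/(\sqrt2K)+O(K^{-3})$. Below it, the bands of the undetuned leg localize and delocalize again while the other bands stay extended.

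***Introduction.—*** The Aubry–André (AA) chain has a single localization transition, at $\lambda=2$ in units of the hopping [1,2]. Dimerization or a staggered potential can make the transition re-entrant [3,4], and a clean chain can inherit localization from a strongly modulated neighbor [5]. Giri *et al.* [6] recently found proximity-induced localization (PIL) without strong modulation, in a ladder with one detuned leg. Their evidence consists of finite-size numerics at $\lambda=0.5$ and an 18-qubit experiment. They observed PIL followed by re-entrance at $K=3$, and concluded that PIL requires intermediate coupling.

Several analytic approaches to re-entrance exist for other models. Shao *et al.* [7] related it to band narrowing in a laterally shifted ladder. Chang *et al.* [8] located it in dimer chains through the branches of the complexified Lyapunov exponent, and Wang *et al.* [9] traced it to a cancellation of the projected potential. The closest rigorous result is that of Yildiz and Tanatar [10]. For weakly coupled dimers they proved that the Lyapunov exponent returns to zero on one third of a band. That result does not determine the spectral type, the transport, or the transition points.

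In this Letter we establish spectral type and transport for entire bands of the ladder of Ref. [6], and we determine its phase boundaries at weak potential. All proofs are in the End Matter.

***Model and Approach.—*** Let $\psi_n\in\mathbb C^2$ hold the amplitudes on leg 1 and leg 2 of rung $n\in\mathbb Z$. With unit hopping along the legs,

$$
(H\psi)_n=-\psi_{n+1}-\psi_{n-1}+[M_n+\lambda\cos(n\omega+\phi)]\psi_n,\qquad
M_n=\begin{pmatrix}(-1)^n\Delta&-K\\-K&0\end{pmatrix}. \tag{1}
$$

As in Ref. [6], both legs have the same phase $\phi$. We take $K>0$, $\Delta\ge0$, $0<\lambda<2$ and $\omega=2\pi\beta$. The frequency is Diophantine, meaning that $|\sin\pi\beta j|$ is bounded below by a power of $1/|j|$ for $j\ne0$. This includes the golden mean. Constants may depend on $\beta$.

Define

$$
R=\sqrt{\Delta^2+4K^2},\qquad c=\Delta/R,\qquad E_\pm=(R\pm\Delta)/2 .
$$

Even rungs have the levels $E_+,-E_-$, and odd rungs have $E_-,-E_+$. We divide the spectrum into an *inner sector* $\Sigma_-$, where $|E|\le R/2$, and an *outer sector* $\Sigma_+$, where $|E|\ge R/2$. A state in the inner sector has weight $(1+c)/2+O(1/\Delta)$ on leg 2, and a state in the outer sector has that weight on leg 1 (EM6). The distance from an outer or inner level to the nearest level of a neighboring rung is

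$$
d_+=\Delta,\qquad d_-=\min(\Delta,R-\Delta). \tag{2}
$$

A particle in the level $E_\pm$ moves by two rungs through either level of the rung in between. The squared overlaps with these two levels are $1-c^2$ and $c^2$. This gives a second-order hopping $J_\pm$ and suggests an AA threshold $\lambda_\pm=2|J_\pm|$:

$$
J_\pm=\pm\frac{1-c^2}{\Delta}+\frac{c^2}{R\pm\Delta},\qquad
\lambda_\pm=\frac2\Delta\left|1-\frac{c^2}{1\pm c}\right| . \tag{3}
$$

We set $\lambda_\pm=\infty$ at $\Delta=0$. Theorem 2 below shows that these thresholds govern the full model.

Call $\phi$ *nonresonant* if $|j|^{-1}\ln|\sin(\phi+\pi\beta j)|\to0$ as $|j|\to\infty$. This holds for almost every $\phi$, and for the value $\phi=0$ used in Ref. [6]. Let $\Sigma$ be a compact part of the spectrum, with spectral projection $\Pi$.

- $\Sigma$ is **localized** if, for every nonresonant $\phi$, it is pure point with exponentially decaying eigenstates, and the amplitudes of $e^{-iHt}\Pi$ from any given rung decay exponentially with distance, uniformly in $t$.
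- $\Sigma$ is **extended** if it is purely absolutely continuous for every $\phi$ and carries ballistic transport. The latter means that the phase-averaged mean-square displacement obeys $\liminf_{t\to\infty}t^{-2}\,\overline{\langle n^2\rangle_t}>0$ for every initial state on one rung whose projection on $\Sigma$ is nonzero on a positive-measure set of phases.

To remove the staggering, combine the ladders with detunings $\pm\Delta$ and exchange them on odd rungs. This gives the four-channel chain $\mathcal H$ and its Aubry dual $\hat{\mathcal H}$:

$$
\begin{aligned}
(\mathcal H(\phi)u)_n&=-\tau(u_{n+1}+u_{n-1})+[M+\lambda\cos(n\omega+\phi)]u_n,\\
(\hat{\mathcal H}(k)u)_m&=\tfrac\lambda2(u_{m+1}+u_{m-1})+[M-2\tau\cos(m\omega+k)]u_m .
\end{aligned} \tag{4}
$$

Here $M=M_0\oplus M_1$, and $\tau$ swaps the two summands. The nonnegative Lyapunov exponents of $\mathcal H$ at energy $E$ are those of the ladder, $\gamma_1\ge\gamma_2$, each counted twice. Those of $\hat{\mathcal H}$ are $\hat\gamma_1\ge\dots\ge\hat\gamma_4$.

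**Criterion.** (L) If $\gamma_2>0$ and $\hat\gamma_3>0$ on $\Sigma$, then $\Sigma$ is localized. (X) If $\gamma_1>0$ and $\hat\gamma_4>0$ on $\Sigma$, then $\Sigma$ is extended.

The criterion builds on known methods. It uses Avila's complexified exponents [11] and a block form of the multiplicative Jensen formula [12]. The spectral part of (L) is a version of a theorem of Han and Schlag [13], which extends Ref. [2]. We give a direct proof that also yields dynamical bounds and covers $\phi=0$. Part (X) follows the duality approach of Refs. [14,15]; see Ref. [16] for scalar finite-range operators.

***Results and Discussion.—*** Our first result establishes the sequence for every potential below the AA threshold.

**Theorem 1.** Let $0<\lambda<2$ and $d_0=2/\lambda+4+4\lambda$.

(a) If $K>2+\lambda$, the whole spectrum is extended for all sufficiently small $\Delta$.

(b) $\Sigma_\pm$ is localized whenever $d_\pm\ge d_0$. In particular, the whole spectrum is localized for

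$$
d_0\le\Delta\le \frac{2K^2}{d_0}-\frac{d_0}{2}. \tag{5}
$$

(c) There is a constant $C_\lambda$ such that, for $\Delta\ge C_\lambda(1+K^2)$, the inner sector is extended and the outer sector is localized.

All three regimes therefore occur, in this order, for every $K\ge\sqrt3\,d_0/2$. The second result locates the transitions.

**Theorem 2.** There are constants $\lambda_0,R_0,C>0$ such that the following holds for all $0<\lambda\le\lambda_0$, $K>0$ and $\Delta\ge0$.

(a) If $R\ge R_0$, then $\Sigma_\pm$ is localized for $\lambda>\lambda_\pm+\eta$ and extended for $\lambda<\lambda_\pm-\eta$, where $\eta=C(\lambda^3+R^{-3})$.

(b) If $R\le R_0$, then $H$ has no eigenvalue for any $\phi$.

The two thresholds behave very differently. As $\Delta$ grows, $\lambda_+$ decreases from $\infty$ to $0$, so $\lambda_+=\lambda$ has a single root $\Delta_2$. In $J_-$ the two paths have opposite signs, and $J_-$ increases from $-\infty$ to $+\infty$. It vanishes when $c^2+c=1$, that is, at

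$$
\Delta_*=K\sqrt{2(\sqrt5-1)}\approx1.57K. \tag{6}
$$

Thus $\lambda_-=\lambda$ has exactly two roots, $\Delta_1<\Delta_*<\Delta_3$. Equation (3) gives $\lambda_-<\lambda_+$ for $\Delta<\Delta_*$, so $\Delta_1<\Delta_2$. This explains why the undetuned leg localizes first. The two thresholds cross once, at $\Delta=2K$, where both equal $1/(\sqrt2K)$.

*Weak-coupling limit.—* At fixed $K$ and $\lambda\to0$, the outer sector localizes at $\Delta_2\simeq1/\lambda$. For $\lambda=0.5$ this formula gives $2$, compared with the crossover near $1.7$ reported for $K=0.01$ [6].

*Strong-coupling limit.—* Let $K\to\infty$ with $\lambda K$ fixed. Then $\eta/\lambda=O(K^{-2})$, and Theorem 2 gives the following regimes in order of increasing $\Delta$.

| Regime | $\lambda K>1/\sqrt2$ | $\lambda K<1/\sqrt2$ |
|---|---|---|
| First | both sectors extended | both sectors extended |
| Second | only inner sector localized | only inner sector localized |
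| Third | both sectors localized | both sectors extended |
| Fourth | only outer sector localized | only outer sector localized |

The left column is the sequence seen in Ref. [6]. The right column is a different re-entrance, in which the entire ladder becomes extended again.

Since $\min_\Delta\max(\lambda_+,\lambda_-)=1/(\sqrt2K)$, Theorem 2 also fixes the weakest potential that suffices. For large $K$ and $\lambda\le\lambda_0$, some detuning localizes the whole spectrum if $\lambda>1/(\sqrt2K)+C'K^{-3}$. No detuning does so if $\lambda<1/(\sqrt2K)-C'K^{-3}$. Here $C'$ is a constant.

For $\lambda\to0$ and $\lambda K\to\infty$ we have $\Delta_2\simeq2/\lambda$ and $\Delta_3\simeq\lambda K^2$. Both ends of the explicit window (5) are therefore sharp to leading order.

At $K=10$ and $\lambda=0.5$, Ref. [6] reports an intermediate phase for $3\le\Delta\le4.2$ and localization beyond it. Theorem 1 proves localization for $10\le\Delta\le15$, and it proves that the localized phase must end. Equation (3) gives $\Delta_1\approx3.8$ and $\Delta_2\approx3.9$, and it places the re-entrance at $\Delta_3\approx55$.

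*Intermediate-coupling limit.—* At $K=3$ and $\lambda=0.5$, Theorem 1 proves the initial extended phase, the localization of the outer sector for $\Delta\ge10$, and the extended inner sector at large $\Delta$. It does not prove the fully localized window at this coupling, because (5) is empty there. Equation (3) gives $(\Delta_1,\Delta_2,\Delta_3)\approx(2.8,3.4,7.7)$, against the reported $(1.9,3.9,6.2)$. Only rough agreement can be expected, since the level spacings (2) at these points are comparable to the hopping. The hardware point $\Delta=5$ lies close to the cancellation point $\Delta_*\approx4.7$.

***Conclusion.—*** Detuning one leg localizes and then delocalizes the ladder for arbitrarily weak quasiperiodic potentials, provided the rung coupling is large enough. The transitions are changes of spectral type and of transport, and at weak potential they follow the closed-form thresholds (3). The strips of width $\eta$ around these thresholds, and the localized window at $K=3$, remain open.

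## End Matter

### EM1. Duality of the Lyapunov exponents

Both chains in (4) have the form $X(u_{n+1}+u_{n-1})+W(\theta+n\omega)u_n=Eu_n$. Here $X$ is a symmetric multiple of an orthogonal matrix, and $W$ is symmetric and even in $\theta$. The transfer matrix

$$
A(\theta)=\begin{pmatrix}X^{-1}(E-W(\theta))&-1\\1&0\end{pmatrix}
$$

acts on $\vec u_n=(u_n,u_{n-1})$ and has determinant one. It preserves the bilinear Wronskian, also for complex $\theta$, so its exponents come in opposite pairs. Let $\Gamma(y)$ be the sum of the four largest exponents of $\mathcal H(\phi+iy)$, and let $\hat\Gamma(h)$ be that of $\hat{\mathcal H}(k+ih)$.

We use three published facts.

- **(F1)** The Lyapunov exponents of analytic, possibly singular, one-frequency matrix cocycles are jointly continuous in the cocycle and the frequency, at irrational frequencies [17].
- **(F2)** For an $N$-step product $A_N$, $\ln\|\Lambda^jA_N\|$ is at most $N$ times the sum of the $j$ largest exponents plus $o(N)$, uniformly in the phase [18]. By (F1), this is also uniform on compact sets of energies.
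- **(F3)** For the AA chain with $\lambda<2$ and any real energy, the exponent at phase $\phi+iy$ is independent of $y$ for $|y|\le\ln(2/\lambda)$ [11, Appendix A].

Replace $\beta$ by a reduced fraction $p/q$, and let $S$ be the cyclic shift on $\mathbb C^q$. Put

$$
\mathsf H(k,\phi)=M+v-\tau T,\qquad T=e^{ik}S+e^{-ik}S^{-1},\qquad v=\operatorname{diag}[\lambda\cos(n\omega+\phi)],
$$

$$
F_q(h,y)=q^{-1}\big\langle\ln|\det(\mathsf H(k+ih,\phi+iy)-E)|\big\rangle ,
$$

where the average is over real $k$ and $\phi$. Transposition and reflection show that $F_q$ is even in each variable.

With $z=e^{iq(k+ih)}$, Molinari's identity [19] reads

$$
|\det(\mathsf H-E)|=|\det X|^q\,|z|^{-4}\,|\det(A_q-z)| .
$$

Jensen's formula in $z$ then expresses $F_q$ through the numbers $q^{-1}\ln|\mu_j|$, where the $\mu_j$ are the eigenvalues of $A_q$. As $p/q\to\beta$, the ordered partial sums of these numbers converge in $L^1(d\phi)$ to the sums of Lyapunov exponents. Indeed, their means converge by (F1), and they obey the matching uniform upper bound, by (F2) at a fixed large scale and submultiplicativity. Hence

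$$
F_q\to F=\ln|\det X|+\sum_{j=1}^4\max(|h|,L_j(y)),
$$

where the $L_j(y)$ are the nonnegative exponents at phase $\phi+iy$.

A discrete Fourier transform turns $\mathsf H$ into the Bloch matrix of the dual chain, with $k$ and $\phi$ exchanging roles. Comparing the two expressions for $F$ gives

$$
F(h,0)=2\max(|h|,\gamma_1)+2\max(|h|,\gamma_2)=4\ln\tfrac\lambda2+\hat\Gamma(h), \tag{7}
$$

$$
F(0,y)=\Gamma(y)=4\ln\tfrac\lambda2+\sum_{j=1}^4\max(|y|,\hat\gamma_j). \tag{8}
$$

### EM2. Proof of the localization criterion

**Lemma 1.** Consider $\mathcal H(\theta)$ with $r=1$, or $\hat{\mathcal H}(\theta)$ with $r=2$. Suppose that, on a compact energy set $I$, the four largest exponents are at least $\gamma>0$. Suppose also that their sum $G(y)$ obeys $G(\pm y_0)\le G(0)+ry_0$ for some $y_0>0$. Put $\kappa=\gamma/40$. If $|x|$ is large enough, independently of $E$ and $\theta$, and

$$
|\sin r(\theta+\pi\beta j)|\ge e^{-\kappa|x|}\quad\text{for }\sqrt{|x|}\le|j|\le3|x|, \tag{9}
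$$

then every solution with energy in $I$ satisfies

$$
\min(|\vec u_0|,|\vec u_x|)\le e^{-\kappa|x|}\max_{|n|\le2|x|}|\vec u_n|. \tag{10}
$$

*Proof.* We take $x>0$; the other case is its mirror image. Let $s=\lfloor x/2\rfloor$, $N=2s+1$, $G=G(0)$, and

$$
Z(\zeta)=\Lambda^4[A(\zeta+s\omega)\cdots A(\zeta-s\omega)] .
$$

On the real line, $\|Z\|$ is even. This is because $A$ is even, swapping its two blocks conjugates $A$ to $A^{-1}$, and a unimodular $8\times8$ matrix and its inverse have equal $\Lambda^4$ norms. It is also $2\pi/r$-periodic, because in the dual chain conjugation by $1\oplus(-1)$ sends $k$ to $k+\pi$.

For invertible $A',A''$ and any vector $u$,

$$
\|\Lambda^4(A''A')\|\,|u|\le|A''u|\,\|\Lambda^3A''\|\,\|\Lambda^4A'\|+|A'^{-1}u|\,\|\Lambda^4A''\|\,\|\Lambda^5A'\|. \tag{11}
$$

To see this, take $|u|=1$ and split $w=\Lambda^4A'\xi$ as $u\wedge\iota_uw+\iota_u(u\wedge w)$, where $\iota_u$ is contraction with $u$. Apply $\Lambda^4A''$ to both terms, and use $u\wedge w=\Lambda^5A'(A'^{-1}u\wedge\xi)$.

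Suppose that (10) fails. Let $\mathcal C$ be the set of integers in $[\sqrt x,4s/5]\cup[x-4s/5,x+4s/5]$, so that $|\mathcal C|=6N/5+o(N)$. For $j\in\mathcal C$, the box $[j-s,j+s]$ contains $0$ or $x$ at distance at least $s/5$ from its ends. Split its transfer matrix at that site. The growth rates of $\Lambda^3$ and $\Lambda^5$ are at most $G-\gamma$, so (11) and (F2) give

$$
\|Z(\theta_j)\|\le e^{N(G-3\kappa+o(1))},\qquad\theta_j=\theta+j\omega .
$$

By symmetry, this bound holds at every zero of

$$
\Omega(\zeta)=\prod_{j\in\mathcal C}(2\cos r\zeta-2\cos r\theta_j).
$$

We use a standard Diophantine estimate (cf. [2]). A sum of $\ln|2\sin(\vartheta+r\pi\beta j)|$ over $O(N)$ consecutive integers, with its smallest term omitted, is $o(N)$ uniformly in $\vartheta$. It holds because the points are polynomially separated and have polynomially small discrepancy. It follows that $|\Omega|\le e^{o(N)}$ on the real line.

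Moreover, $|\Omega'(\theta_i)|/r$ is the product of $|2\sin r(\theta+\pi\beta(i+j))|$ over $j\in\mathcal C$ and of $|2\sin r\pi\beta(i-j)|$ over $j\ne i$. We bound the omitted terms by (9) and by the Diophantine condition. This gives $|\Omega'|\ge e^{-2\kappa N-o(N)}$ at every zero. Finally, equidistribution gives $|\Omega|=e^{6ry_0N/5+o(N)}$ on the lines $\operatorname{Im}\zeta=\pm y_0$.

For real $\xi$, integrate $Z(\zeta)\cot\frac{\zeta-\xi}{2}/\Omega(\zeta)$ around one period of the strip $|\operatorname{Im}\zeta|\le y_0$. Bernstein's inequality bounds $|\Omega(\xi)\cot\frac{\zeta-\xi}2|$ by $e^{o(N)}$ when $\zeta$ is a zero. The residue theorem therefore yields

$$
\|Z(\xi)\|\le e^{N(G-ry_0/5+o(1))}+e^{N(G-\kappa+o(1))}.
$$

This contradicts the subadditivity bound $\langle\ln\|Z\|\rangle\ge NG$. ∎

Suppose that (9) holds for all large $|x|$. A nonzero solution has $\vec u_0\ne0$, so (10) forces every polynomially bounded solution to decay exponentially. By Schnol's theorem, the spectrum in $I$ is pure point. For an orthonormal eigenbasis $u^a$ in $I$, (10) and Bessel's inequality give

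$$
\varrho_\theta(x):=\sum_a|u^a_0|\,|u^a_x|\le e^{-\kappa|x|}\sum_{|n|\le2|x|}\sum_a|\vec u^{\,a}_n|^2\le8(4|x|+1)e^{-\kappa|x|}. \tag{12}
$$

This bounds the propagator at all times. We always have $\varrho_\theta\le4$, and (9) fails on a set of measure $O(|x|e^{-\kappa|x|})$. Hence $\int\varrho_\theta(x)\,d\theta$ also decays exponentially.

Under the hypothesis of (L), Eq. (8) gives $\Gamma(y)\le\Gamma(0)+|y|$ for $|y|\le\min_\Sigma\hat\gamma_3$. Lemma 1 therefore applies to $\mathcal H$. Nonresonant phases satisfy (9) for large $|x|$, and they remain nonresonant under translations. This proves (L).

### EM3. Proof of the delocalization criterion

By continuity, the hypothesis of (X) holds on a compact neighborhood $I$ of $\Sigma$. Equation (7) gives $\hat\Gamma(h)\le\hat\Gamma(0)+2|h|$ for $|h|\le\min_I\gamma_1$. By Lemma 1, $\hat{\mathcal H}(k)$ has pure point spectrum in $I$ with exponentially decaying eigenvectors, for almost every $k$. We also discard the countably many $k$ with $2k\in\omega\mathbb Z+\pi\mathbb Z$.

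*Nonzero velocity.* For such an eigenvector $u$, let $\nu=\langle u,\partial_k\hat{\mathcal H}\,u\rangle$. The sequence $e^{ink}\sum_mu_me^{im(n\omega+\phi)}$ solves the first chain in (4). Taking its first summand on even rungs and its second on odd rungs gives a nonzero almost periodic solution $\psi$ of (1). The solutions $\psi$ and $\bar\psi$ have disjoint frequencies, so they are independent.

The Wronskian $\mathcal W(\psi,\psi')=\psi_n^T\psi'_{n+1}-\psi_{n+1}^T\psi'_n$ is a nondegenerate alternating form on the four-dimensional solution space. Averaging it over $n$ gives

$$
\mathcal W(\bar\psi,\psi)=i\sum_m\sin(m\omega+k)\,u_m^\dagger\tau u_m=i\nu/2 .
$$

If $\nu=0$, the span of $\psi$ and $\bar\psi$ is its own Wronskian complement. Since $\gamma_1>0$, we can choose $\phi$ so that some nonzero solution decays at $+\infty$. That solution has zero Wronskian with both $\psi$ and $\bar\psi$, so it lies in their span. This is impossible for almost periodic sequences. Hence $\nu\ne0$ for every eigenvector.

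*Absolute continuity.* Consider the separable metric space of triples $(k,E,u)$ with $u$ a normalized eigenvector as above. Any two triples obey

$$
(E'-E)\langle u,u'\rangle=\langle u,[\hat{\mathcal H}(k')-\hat{\mathcal H}(k)]u'\rangle .
$$

Each triple therefore has a neighborhood in which $|E'-E|\ge|\nu|\,|k'-k|/2$. Countably many such neighborhoods cover the space. Thus a Lebesgue null set of energies in $I$ contains an eigenvalue only for a null set of $k$.

It follows that the matrix measures

$$
\mu_x(\cdot)=\int\langle x|\mathbf 1_{(\cdot)}(\hat{\mathcal H}(k))|0\rangle\,\frac{dk}{2\pi}
$$

are absolutely continuous on $I$. Their total variations decay exponentially in $x$, by the averaged form of (12).

For continuous $f$ supported in $I$, the continuous function $\phi\mapsto\langle0|f(\mathcal H(\phi))|0\rangle$ has Fourier coefficients $\int f\,d\mu_x$. This is Aubry duality, which can be checked on polynomials. Hence, for every $\phi$, the spectral measure at site $0$ equals $\sum_xe^{ix\phi}\mu_x$ in the interior of $I$, and it is absolutely continuous. Translation gives the same conclusion at all sites.

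*Transport.* Aubry duality is a unitary map between the direct integrals over $\phi$ and over $k$. It sends the velocity $i[\mathcal H,n]$ to $\partial_k\hat{\mathcal H}$. Let $Q_t$ be the Heisenberg velocity averaged over the time interval $[0,t]$. For an initial state $\psi^0$ on rung $0$, we have $\overline{\langle n^2\rangle_t}=t^2\|Q_t\psi^0\|^2$.

By the mean ergodic theorem, $Q_t$ converges strongly on the range of $\Pi$. The limit $Q$ is the compression of $\partial_k\hat{\mathcal H}$ to the dual eigenspaces. It has no kernel, because $\nu\ne0$ for every eigenvector. Therefore $\liminf\|Q_t\psi^0\|\ge\|Q\Pi\psi^0\|>0$ whenever $\Pi\psi^0\ne0$. This proves (X).

### EM4. The explicit localization window

Fix a sector and write $d=d_\pm$. In this section we assume $d\ge9$ and $\delta:=d/2-\lambda-1/2>2$. Both conditions follow from $d\ge d_0$.

*Location of the spectrum.* At $\lambda=0$ the Bloch matrix is $M-2\tau\cos k$. For each of its eigenvalues, the distances to the spectra of $M_0$ and $M_1$ have product at most $4$. The distance $w$ to the nearest level thus obeys $w\le2$ and $w(d-w)\le4$. Adding the potential, we find that every $E$ in the sector satisfies

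$$
|E-e|\le\lambda+\min(1/2,\,5/d) \tag{13}
$$

for a level $e$ of that sector.

Let $M_a$ be the rung matrix containing $e$, and let $M_b$ be the other one. Let $p_1\le p_2$ be the distances from $E$ to the levels of $M_b$, and let $p_3$ be its distance to the second level of $M_a$. All three are at least $d-\lambda-1/2$.

*Complex phase.* Choose $y_0$ with $\lambda\cosh y_0=d/2$. The ellipse $\lambda\cos(\phi+iy_0)$ encloses $E-e$. It excludes the three other energy differences, and it stays at distance at least $\delta$ from all four. The normal matrices $D_{a,b}=M_{a,b}+v-E$ therefore have inverses of norm at most $1/\delta$, and

$$
\det(\mathsf H-E)=\det D_a\,\det D_b\,\det(1-\mathsf B),\qquad \mathsf B=D_a^{-1}TD_b^{-1}T,\qquad\|\mathsf B\|\le4/\delta^2<1 .
$$

The function $\operatorname{tr}\ln(1-\mathsf B)$ is holomorphic and periodic in $\phi$ near this line, so its average does not depend on $y$. Applying Jensen's formula to the diagonal factors gives $F(0,y)=y+B$ near $y_0$, where

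$$
B=\ln\frac\lambda2+\sum_{i=1}^3\ln g(p_i)+b,\qquad g(p)=\frac{p+\sqrt{p^2-\lambda^2}}2 , \tag{14}
$$

and $2\ln(1-4/\delta^2)\le b\le2\ln(1+4/\delta^2)$.

The slope is one, so (8) gives $\hat\gamma_3>0$ and $\Gamma(0)=B+\hat\gamma_4$. Since $\Gamma(0)=2\gamma_1+2\gamma_2$, we obtain the exact relation

$$
2\gamma_2-\hat\gamma_4=B-2\gamma_1 . \tag{15}
$$

*Proof of Theorem 1(b).* Solutions of (1) obey $|\psi_{n+1}|\le a_n|\psi_n|+|\psi_{n-1}|$, where $a_n$ alternates between $p_2+\lambda$ and $p_3+\lambda$. The two-step majorant has determinant one and trace $(p_2+\lambda)(p_3+\lambda)+2$, and this trace bounds $e^{2\gamma_1}$. Equations (14) and (15) now give

$$
e^{2\gamma_2}\ge\frac\lambda2\,\frac{g(p_1)g(p_2)g(p_3)}{(p_2+\lambda)(p_3+\lambda)+2}\,(1+z)^{-2},\qquad z=\frac4{\delta^2-4}.
$$

The right side increases with each $p_i$ and with $\delta$. For $d\ge d_0$ we may therefore substitute $p_i=p:=2/\lambda+7/2+3\lambda$ and $\delta=1/\lambda+\lambda+3/2$.

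Since $g(p)\ge p-\lambda^2/(2p)$ and $\lambda p\ge2$,

$$
g(p)^3\ge p^3-3\lambda^2p\ge(p-3\lambda)[(p+\lambda)^2+2].
$$

Hence $e^{2\gamma_2}\ge(1+7\lambda/4)/(1+z)^2$.

Next, $\delta\ge7/2$ gives $z<1/2$. Also,

$$
\lambda(\delta^2-4)\ge3+\lambda^{-1}+3\lambda^2\ge3+3(3/4)^{1/3}>40/7 ,
$$

so $z<7\lambda/10$. Therefore $(1+z)^2<1+5z/2<1+7\lambda/4$, and $\gamma_2>0$. Criterion (L) applies. The condition $d_-\ge d_0$ is equivalent to (5). ∎

### EM5. Sharp thresholds for separated levels

**Lemma 2.** There are constants $d_1\ge15$ and $C_0$ such that, for $d=d_\pm\ge d_1$, the sector $\Sigma_\pm$ is localized if $\lambda>\lambda_\pm+C_0/d^3$ and extended if $\lambda<\lambda_\pm-C_0/d^3$.

*Proof.* By (3), $\lambda_\pm\le2/d$. If $\lambda>10/d$, then $d\ge d_0$, and Theorem 1(b) applies. So assume $\lambda\le10/d$. Then $\epsilon:=E-e=O(1/d)$ by (13). Let $P$ be the product of the distances from $e$ to the other three levels. Equation (14) becomes

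$$
B=\ln(\lambda P/2)+O(d^{-2}). \tag{16}
$$

Take $\phi$ real and $\operatorname{Im}k=-h$ with $e^{2h}$ near $100$, so that $T$ is bounded. We eliminate two blocks of $\mathsf H-E$ by Schur complements. The first is $D_b$, whose inverse is $(M_b-e)^{-1}+O(d^{-3})$. The second is the other level of $M_a$. Its diagonal block is now $\pm R+O(1/d)$, and its coupling to $e$ is $O(1/d)$. If $\chi$ is the unit eigenvector of $e$, the remaining $q\times q$ matrix is

$$
Y=v-\epsilon+JT^2+O(d^{-3}),\qquad J=\langle\chi,(e-M_b)^{-1}\chi\rangle,\qquad2|J|=\lambda_\pm .
$$

Each eliminated block is a constant matrix times one plus a small holomorphic term. Together they contribute $\ln P+O(d^{-2})$ to $F_q(h,0)$, independently of $h$.

The same elimination applies on the infinite lattice with $h=0$, where $Y$ is not invertible for $E$ in the spectrum. Thus $|\epsilon|\le\lambda+4|J|+O(d^{-3})$. Under either hypothesis of the lemma, $\max(\lambda,2|J|)\ge C_0/d^3$. We take $C_0$ large and distinguish two cases.

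If $|J|<\lambda/20$, only the localization hypothesis can hold. At $e^{2h}=100$ we have $\|Y\|\le8\lambda$. By (7),

$$
2\gamma_1\le F(h,0)-2h\le\ln(0.08\,\lambda P)+O(d^{-2})<B .
$$

Equation (15) then gives $\gamma_2>0$, and (L) applies.

If $|J|\ge\lambda/20$, write $Y=Je^{2ik}S^2(1+\mathsf B_0+\mathsf B_1)$, where

$$
\mathsf B_0=e^{-2ik}S^{-2}\left[(v-\epsilon)/J+2+e^{-2ik}S^{-2}\right].
$$

Here $\|\mathsf B_0\|\le1/2$ and $\|\mathsf B_1\|=O(1/(|J|d^3))\le1/4$. The matrix $\mathsf B_0$ contains only negative powers of $e^{ik}$, so $\operatorname{tr}\ln(1+\mathsf B_0)$ averages to zero. By holomorphy, $F(h,0)-2h$ is locally constant, and its value is $\ln(|J|P)+O(1/(|J|d^3))$. By (7), this value equals $2\gamma_1$, and $\gamma_1>0$. Combining it with (15) and (16),

$$
2\gamma_2-\hat\gamma_4=\ln\frac{\lambda}{\lambda_\pm}+O\!\left(\frac1{\lambda_\pm d^3}\right). \tag{17}
$$

The implied constant does not grow with $C_0$. Either hypothesis gives $|\ln(\lambda/\lambda_\pm)|\ge C_0/(10\lambda_\pm d^3)$, so the logarithm fixes the sign of (17). A positive sign gives $\gamma_2>0$ and (L). A negative sign gives $\hat\gamma_4>0$ and (X). ∎

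### EM6. Nearly resonant rungs and completion of the proofs

We use the following consequence of (8):

$$
\Gamma(y_1)-\Gamma(0)<y_1\ \text{ for some }y_1>0\quad\Longrightarrow\quad\hat\gamma_4>0. \tag{18}
$$

**Lemma 3.** The sector $\Sigma_\pm$ is extended in each of the following cases.

(i) $d_\pm\le D$, with $R$ large and $\lambda$ small depending only on $D$.

(ii) $d_\pm$ is small and $R$ is large, depending only on $\lambda<2$.

*Proof.* Suppose the hypothesis of (X) fails along a sequence of parameters and energies with $R\to\infty$ and $d_\pm$ bounded. In case (i) we have $\lambda\to0$, and in case (ii) we have $d_\pm\to0$ at fixed $\lambda$.

The energy lies within $2+\lambda$ of a level of its sector. It is thus at bounded distance from one level $e_n$ of each rung. The corresponding eigenvectors on adjacent rungs have squared overlap $1-c^2$ if $d_\pm=\Delta$, and $c^2$ if $d_-=R-\Delta$. In both cases the overlap tends to one. We pass to a subsequence along which these eigenvectors and the offsets $e_n-E$ converge.

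In the eigenbasis of rung $n$, the transfer matrix of (1) is $a(w_n)\oplus a(w_n\pm R)$, where

$$
a(w)=\begin{pmatrix}w&-1\\1&0\end{pmatrix},\qquad w_n=e_n-E+\lambda\cos(n\omega+\phi).
$$

Its second exterior power is $1\oplus[a(w_n)\otimes a(w_n\pm R)]\oplus1$. After division by $R$, this converges uniformly on strips to $0\oplus[\pm a(w_n)\otimes\operatorname{diag}(1,0)]\oplus0$, with the same decomposition on even and odd rungs.

Applying (F1) to the two-step cocycle gives $\Gamma(y)-2\ln R\to2L(y)$, where $L$ is the exponent of the limiting scalar chain. In case (i) this chain is periodic and $L$ is constant. In case (ii) it is the AA chain, and $L$ is constant near $y=0$ by (F3). Thus (18) eventually gives $\hat\gamma_4>0$, while $\gamma_1\ge\Gamma(0)/4\to\infty$. This is a contradiction. ∎

*Proof of Theorem 1(a) and (c).* At $\Delta=0$ the ladder decouples into two AA chains at the energies $E\pm K$. By (F3), $\Gamma(y)$ is constant near $y=0$. If $K>2+\lambda$, one of these energies lies outside the AA spectrum, so $\gamma_1>0$. By (F1) and compactness in $E$, both $\gamma_1>0$ and the premise of (18) persist for small $\Delta$. This proves (a).

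Part (c) follows from Lemma 3(ii), the bound $d_-\le2K^2/\Delta$, and part (b). ∎

*Proof of Theorem 2(a).* Equation (3) gives $\lambda_\pm\ge1/(2d)$ whenever $d=d_\pm\le R/4$. To check this, use $c\le1/4$ when $d=\Delta$, and $c\ge3/4$ when $d=R-\Delta$.

Enlarge $d_1$ so that $C_0/d_1^2\le1/4$. Choose $R_0\ge4d_1$ and $\lambda_0<1/(2d_1)$ so that Lemma 3(i) holds with $D=d_1$, and put $C=64C_0$. There are three cases.

- If $d\le d_1$, then $\lambda<\lambda_\pm$, and the sector is extended by Lemma 3(i).
- If $d_1<d<\min(R/4,1/(4\lambda))$, then $\lambda<\lambda_\pm-1/(4d)\le\lambda_\pm-C_0/d^3$, and the sector is extended by Lemma 2.
- Otherwise $d>d_1$ and $C_0/d^3\le\eta$, so Lemma 2 gives the claim directly. ∎

*Proof of Theorem 2(b).* At $\lambda=0$, $\Gamma(y)$ is constant. The parameters with $R\le R_0$ and their spectral energies lie in a compact set. By (F1) and (18), $\hat\gamma_4>0$ there after reducing $\lambda_0$.

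We now use Delyon's argument [20]. An eigenvector $\Psi\in\ell^2$ of $\mathcal H(\phi)$, with Fourier transform $\tilde\Psi$, gives a dual solution $u_m=e^{-im\phi}\tilde\Psi(k+m\omega)$ for almost every $k$. By the ergodic theorem, $|u_m|^2$ has a finite positive mean over $m\ge0$. The solution therefore neither grows nor decays exponentially. Oseledets' theorem excludes this when no exponent vanishes. ∎

*Leg weights.* Without the intra-leg hopping and the potential, the inner and outer levels are separated by $\Delta$. The inner eigenvectors then have weight $(1+c)/2$ on leg 2, and the outer ones have that weight on leg 1. The omitted terms have norm at most $4$. The Riesz projections onto the two sectors thus change by $O(1/\Delta)$, which gives the weights stated before Eq. (2).
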